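\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\mathscr{#1}}
\newcommand{\OO}{\sh{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\newcommand{\sHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Even and odd deformations of monads]{Even and odd deformations of
monads on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

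\begin{abstract}
We give a short proof of Gulbrandsen's theorem on the rank $2$ bundles
$\sh{E}$ defined by decomposable monads on a principally polarized abelian
threefold $(X,\Theta)$: the bundle and the monad have the same first order
deformations, and
\[
\dim\Ext^1(\sh{E},\sh{E})=\tfrac13\Delta(\sh{E})\cdot\Theta+5,
\qquad \Delta=4c_2-c_1^2 .
\]

The involution $-1$ of $X$ lifts to the monad. Odd deformations of the bundle
and of the monad agree for reasons of parity, even ones agree by a dimension
count, and the fixed point formula relates the two dimensions. No obstruction
map has to be computed, and the genericity assumptions of the original proof
become unnecessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a threefold with trivial canonical bundle, Riemann--Roch gives no
information on the deformations of a vector bundle $\sh{E}$, since
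$\Ext^1(\sh{E},\sh{E})$ cancels against its Serre dual
$\Ext^2(\sh{E},\sh{E})$. Gulbrandsen \cite{G} nevertheless determined
$\Ext^1(\sh{E},\sh{E})$ for an infinite series of rank $2$ bundles on
principally polarized abelian threefolds. These bundles correspond to disjoint
unions of $N\ge2$ curves $\Theta_a\cap\Theta_{-a}$, and are the cohomology of
what he calls decomposable monads. His main result
\cite[Theorems 5.6 and 5.7]{G} identifies the first order deformations of the
bundle with those of the monad, and shows that they form a space of dimension
$8N-3$. We reprove it here as Theorems \ref{thm:comparison} and
\ref{thm:dimension}, for all decomposable monads rather than generic ones. We
do not revisit his existence theorem for stable bundles, or his application of
the main result to the moduli space for $N=2$.

The proof in \cite{G}, which is the only one we know of, shows that the
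hyperext spectral sequence of the monad degenerates at $E_3$. It needs a
duality between spectral sequences, matrix computations of the terms and of
the differential at $E_2$, and a lemma on divisors in $|2\Theta|$ proved with
the Morikawa--Matsusaka endomorphism. We use none of these steps. Instead we
split all cohomology groups into even and odd parts under $x\mapsto-x$.
Deformations of the monad inject into those of the bundle, and the cokernel is
even because theta functions of second order are even. The even part has
dimension $4N-1$ for the monad, and at most $4N-1$ for the bundle, so the
cokernel is zero. Finally, Serre duality exchanges the two parities, so that
$\Ext^1$ and $\Ext^2$ do not cancel in the fixed point formula. This gives
dimension $4N-2$ for the odd part.

The last device is due to Friedman--Morgan--Witten \cite{FMW}, who used it to
count moduli of bundles on elliptic Calabi--Yau threefolds (see also
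\cite[Section 5]{ACHY}). Estimating $H^1(\sEnd\sh{E})$ by means of the zero
curve of a section is a standard method, as in Hartshorne \cite{H}. The monads
and their relation with curves are Gulbrandsen's, but we prove everything we
need about them.

\subsection{Notation}

Throughout, $(X,\Theta)$ is a principally polarized abelian threefold, of any
Picard number, and the ground field $k$ is algebraically closed of
characteristic zero. Put $\OO=\OO_X$, $\Theta_x=\Theta+x$ and
$\sh{P}_x=\OO(\Theta_x-\Theta)$. (This is $\sh{P}_{-x}$ in \cite{G}.) The
$\sh{P}_x$ are translation invariant, so after translating all our data we may
assume that $\Theta$ is invariant under the involution $\iota(x)=-x$.

We use the following facts from \cite{M} without comment. There are
isomorphisms $\sh{P}_x\otimes\sh{P}_y\cong\sh{P}_{x+y}$. For $x\ne0$ the bundle
$\sh{P}_x$ has no cohomology, whereas $H^*(\OO)$ is the exterior algebra on the
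three dimensional space $H^1(\OO)$, on which $\iota$ acts by $-1$. For $m\ne0$
the cohomology of $\sh{P}_x(m\Theta)$ has dimension $|m|^3$, and lies in degree
$0$ if $m>0$ and in degree $3$ if $m<0$.

\section{The Serre construction}

This section follows the action of $\iota$ through the correspondence between
bundles and curves. The outcome is an upper bound for the number of even
deformations, Proposition \ref{prop:bound}.

\subsection{Even and odd cohomology}

A \emph{linearization} of a sheaf $\sh{F}$ is a lift to $\sh{F}$ of the action
of the group $\{1,\iota\}$. It splits $H^q(\sh{F})$ into an \emph{even} part
$H^q_+(\sh{F})$ and an \emph{odd} part $H^q_-(\sh{F})$, the eigenspaces for
$\pm1$, of dimensions $h^q_\pm(\sh{F})$. Equivariant long exact sequences split
accordingly. We write $\sh{F}'$ for $\sh{F}$ with the action of $\iota$
multiplied by $-1$, so that $H^q_\pm(\sh{F}')=H^q_\mp(\sh{F})$. The bundles
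$\OO(m\Theta)$ carry their natural linearizations.

Let $\sh{F}$ be a linearized vector bundle. The Serre duality pairing takes
values in $H^3(\OO)$, which is odd, and hence
\begin{equation}\label{eq:duality}
h^q_\pm(\sh{F})=h^{3-q}_\mp(\sh{F}^\vee).
\end{equation}
The involution has $64$ fixed points, and $\det(1-d\iota)=8$ at each of them.
So the holomorphic Lefschetz formula (Atiyah--Bott \cite[Theorem 4.12]{AB}; see
\cite{BFQ} for general $k$) reads
\begin{equation}\label{eq:lefschetz}
\sum_q(-1)^q\bigl(h^q_+(\sh{F})-h^q_-(\sh{F})\bigr)
=\frac18\sum_{2x=0}\tr\bigl(\iota\mid\sh{F}\otimes k(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:parity}
\leavevmode
\begin{enumerate}
\item The cohomology of $\OO(2\Theta)$ is even, and that of $\OO(-2\Theta)$ is
odd.
\item If $\sh{E}$ is a linearized rank $2$ bundle with $\det\sh{E}\cong\OO'$
and $\End(\sh{E})=k$, then $h^1_-(\sEnd\sh{E})=h^1_+(\sEnd\sh{E})-1$.
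\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is classical. At a fixed point, $\iota$ acts on the fibre of
$\OO(2\Theta)$ by $(\pm1)^2=1$. Thus \eqref{eq:lefschetz} gives
$h^0_+-h^0_-=8=h^0$. The second claim follows from \eqref{eq:duality}.

(2) At a fixed point, $\iota$ acts on the fibre of $\sh{E}$ as an involution of
determinant $-1$. Its eigenvalues are $1$ and $-1$, so its trace on the fibre
of $\sEnd\sh{E}$ is zero. Let $t_q=h^q_+(\sEnd\sh{E})-h^q_-(\sEnd\sh{E})$. Then
$t_{3-q}=-t_q$ by \eqref{eq:duality}, and \eqref{eq:lefschetz} becomes
$2(t_0-t_1)=0$. The identity map is even, so $t_1=t_0=1$.
\end{proof}

\subsection{Linearized bundles and curves}

\begin{definition}
A linearized rank $2$ bundle $\sh{F}$ \emph{corresponds} to an
$\iota$-invariant curve $Z\subset X$ if there is an equivariant exact sequence
\begin{equation}\label{eq:serre}
0\to\OO(-\Theta)\xrightarrow{\ s\ }\sh{F}\to\sh{I}_Z(\Theta)'\to0 .
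\end{equation}
\end{definition}

As $Z$ has codimension $2$, it follows that $\det\sh{F}\cong\OO'$ and that
\eqref{eq:serre} is the Koszul sequence of $s$. Let $\ad\sh{F}$ denote the
quotient of $\sEnd\sh{F}$ by the scalars $\OO$.

\begin{lemma}\label{lem:ad}
If $\sh{F}$ corresponds to $Z$, there is an equivariant exact sequence
\[
0\to\sh{F}(-\Theta)'\to\ad\sh{F}\to\sh{I}_Z^2(2\Theta)'\to0 .
\]
\end{lemma}

\begin{proof}
Since $\sh{F}^\vee\cong\sh{F}'$, we have
$\sEnd\sh{F}\cong(\sh{F}\otimes\sh{F})'$, with the scalars corresponding to the
alternating tensors. Thus $\ad\sh{F}\cong(S^2\sh{F})'$. Multiplication by $s$
and the square of the surjection in \eqref{eq:serre} give a complex
\[
0\to\sh{F}(-\Theta)\to S^2\sh{F}\to\sh{I}^2_Z(2\Theta)\to0,
\]
which is clearly exact away from $Z$. At a point of $Z$ the components $f,g$ of
$s$ form a regular sequence. Hence the relations among $f^2,fg,g^2$ are
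generated by $g\cdot f^2=f\cdot fg$ and $g\cdot fg=f\cdot g^2$, and the complex
is exact there too.
\end{proof}

\subsection{A bound on even deformations}\label{sec:curves}

From now on we fix $N\ge2$ and points $a_1,\dots,a_N\in X$ such that the
subschemes
\[
Y_i=\Theta_{a_i}\cap\Theta_{-a_i}
\]
are pairwise disjoint, and we let $Y$ be their union. Since $\Theta$ is ample,
any three of its translates have a common point, and so do any two translates
and a surface. Disjointness therefore implies that \emph{the $2N$ points
$\pm a_i$ are distinct, and each $Y_i$ is a curve}.

Let $\sh{B}_i=\sh{P}_{a_i}\oplus\sh{P}_{-a_i}$. Choose a trivialization of its
determinant, and nonzero sections $\vartheta_i^\pm$ of $\OO(\Theta_{\pm a_i})$.
As $\iota$ exchanges $\Theta_{a_i}$ and $\Theta_{-a_i}$, we can linearize
$\sh{B}_i$ so that $\iota$ exchanges the two summands of $\sh{B}_i(\Theta)$ and
their sections $\vartheta_i^\pm$. Then
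\[
s_i=(\vartheta_i^+,\vartheta_i^-)\colon\OO(-\Theta)\to\sh{B}_i
\]
is equivariant. Moreover $\det\sh{B}_i\cong\OO'$, because on the fibre at the
origin $\iota$ is an involution exchanging two lines. Thus $\sh{B}_i$
corresponds to $Y_i$, through the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\OO(-\Theta)\xrightarrow{\ s_i\ }\sh{B}_i
\xrightarrow{\ \wedge s_i\ }\sh{I}_{Y_i}(\Theta)'\to0 .
\end{equation}

Let $W\subset k^N$ be the hyperplane $\sum w_i=0$, so that
$W^\vee=k^N/k(1,\dots,1)$. The projection $k^N\to W^\vee$ induces a sequence
\begin{equation}\label{eq:ideals}
0\to\sh{I}_Y\to\bigoplus_{i=1}^N\sh{I}_{Y_i}\to W^\vee\otimes\OO\to0,
\end{equation}
which is exact since no point lies on two of the $Y_i$.

\begin{proposition}\label{prop:bound}
If $\sh{E}$ corresponds to $Y$, then $h^1_+(\sEnd\sh{E})\le4N-1$.
\end{proposition}

\begin{proof}
Since $H^1(\OO)$ is odd, Lemma \ref{lem:ad} gives
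\[
h^1_+(\sEnd\sh{E})\le h^1_+(\ad\sh{E})
\le h^1(\sh{E}(-\Theta))+h^1_-(\sh{I}_Y^2(2\Theta)).
\]
We show that the first term on the right is $N-1$, and the second at most $3N$.

Twisting \eqref{eq:koszul} by $-\Theta$ shows that
$H^0(\sh{I}_{Y_i})=H^1(\sh{I}_{Y_i})=0$. By \eqref{eq:serre} and
\eqref{eq:ideals}, we get $h^1(\sh{E}(-\Theta))=h^1(\sh{I}_Y)=N-1$.

As $\OO(2\Theta)$ has no odd cohomology, every invariant curve $Z$ satisfies
\[
H^1_-(\sh{I}_Z^2(2\Theta))\cong H^0_-\bigl((\OO/\sh{I}_Z^2)(2\Theta)\bigr).
\]
The right hand side is additive in disjoint unions, and so
\[
h^1_-(\sh{I}_Y^2(2\Theta))=\sum_i h^1_-(\sh{I}_{Y_i}^2(2\Theta)).
\]
Now apply Lemma \ref{lem:ad} to $\sh{B}_i$. Since $\sh{B}_i(-\Theta)$ has
cohomology in degree $3$ only, and $2a_i\ne0$, we find
\[
h^1(\sh{I}_{Y_i}^2(2\Theta))=h^1(\ad\sh{B}_i)
=h^1(\sh{P}_{2a_i}\oplus\OO\oplus\sh{P}_{-2a_i})=3.\qedhere
\]
\end{proof}

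\section{Monads}

We next write Gulbrandsen's monads in a form that displays their
linearization. As in Barth--Hulek \cite{BH}, a \emph{monad} is a complex of
vector bundles
\[
M\colon\quad\sh{A}\xrightarrow{\ \phi\ }\sh{B}\xrightarrow{\ \psi\ }\sh{C}
\]
in degrees $-1,0,1$, with $\phi$ injective and $\psi$ surjective on every
fibre. Its \emph{cohomology} is the vector bundle $\Ker\psi/\Image\phi$.

\begin{definition}[Gulbrandsen \cite{G}]\label{def:decomposable}
With data as in Section \ref{sec:curves}, put
\begin{gather*}
\sh{A}=W\otimes\OO(-\Theta),\qquad
\sh{B}=\bigoplus_{i=1}^N\sh{B}_i,\qquad
\sh{C}=W^\vee\otimes\OO(\Theta)',\\
\phi(w)=(w_is_i)_i,\qquad
\psi(b)=(b_i\wedge s_i)_i\bmod(1,\dots,1).
\end{gather*}
A \emph{decomposable monad} is a complex isomorphic to one of these, the
linearizations being disregarded.
\end{definition}

To recover the matrices of \cite[Proposition 3.2]{G}, use the basis $e_j-e_N$
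of $W$ and replace $s_N$ by $-s_N$. The points $a_i$ are taken generic there.
Our only assumption, that the $Y_i$ are disjoint, holds for every monad of this
shape: at a point of $Y_i\cap Y_j$ the map $\phi$ would kill $e_i-e_j$.

\begin{lemma}\label{lem:monad}
The complex $M$ in Definition \ref{def:decomposable} is a monad with
equivariant differentials, and its cohomology $\sh{E}$ corresponds to $Y$.
Every endomorphism of the complex $M$ is a scalar.
\end{lemma}

\begin{proof}
Equivariance follows from \eqref{eq:koszul}. At any point at most one $s_i$
vanishes, while a nonzero $w\in W$ has at least two nonzero coordinates. So
$\phi$ is injective on fibres. The map $\psi$ is the composition of the
surjections $\sh{B}\to\bigoplus_i\sh{I}_{Y_i}(\Theta)'\to\sh{C}$ given by
\eqref{eq:koszul} and \eqref{eq:ideals}. Hence it is surjective, and there is
an exact sequence
\[
0\to k^N\otimes\OO(-\Theta)\to\Ker\psi\to\sh{I}_Y(\Theta)'\to0 .
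\]
Dividing by $W\otimes\OO(-\Theta)$ gives \eqref{eq:serre} for $\sh{E}$ and $Y$.

Since the points $\pm a_i$ are distinct, an endomorphism of $M$ acts on
$\sh{B}$ diagonally, by scalars $\lambda_i^\pm$ on $\sh{P}_{\pm a_i}$. On
$\sh{A}$ it acts by some $u\in\End(W)$, and compatibility with $\phi$ means
$(uw)_i=\lambda_i^+w_i=\lambda_i^-w_i$. Take $w=e_i-e_j$. Then
$\lambda_i^+=\lambda_i^-$, and $uw\in W$ gives $\lambda_i^+=\lambda_j^+$. So
the endomorphism is a scalar on $\sh{B}$, and therefore on the subbundle
$\sh{A}$ and the quotient $\sh{C}$.
\end{proof}

\section{Digression on the endomorphism complex}

We recall how hypercohomology describes the deformations of an arbitrary monad
$(M,d)$ with cohomology $\sh{E}$. The \v{C}ech argument is the usual one;
compare Biswas--Ramanan \cite{BR}.

A \emph{first order deformation} of $M$ is a monad on $X\otimes_kk[\epsilon]$,
where $\epsilon^2=0$, whose reduction modulo $\epsilon$ is identified with $M$.
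Let $D(M)$ be the space of their isomorphism classes. Taking cohomology defines
a map $D(M)\to\Ext^1(\sh{E},\sh{E})$.

Let $\sh{H}$ be the complex of vector bundles
\[
\sh{H}^p=\bigoplus_i\sHom(M^i,M^{i+p}),\qquad\partial u=du-(-1)^pud,
\]
and let $\sh{H}^{\ge0}$ be its subcomplex $\sh{H}^0\to\sh{H}^1\to\sh{H}^2$.
Locally, $M$ is the direct sum of $\sh{E}$ and a contractible complex. So the
only cohomology sheaf of $\sh{H}$ is $\sEnd\sh{E}$ in degree $0$, and
$\HH^q(\sh{H})=\Ext^q(\sh{E},\sh{E})$. Also, $\HH^0(\sh{H}^{\ge0})$ is the
space $\End(M)$ of endomorphisms of the complex $M$.

\begin{lemma}\label{lem:cech}
There is an isomorphism $D(M)\cong\HH^1(\sh{H}^{\ge0})$, under which
$D(M)\to\Ext^1(\sh{E},\sh{E})$ is induced by the inclusion
$\sh{H}^{\ge0}\subset\sh{H}$.
\end{lemma}

\begin{proof}
Take an affine open cover $(U_\alpha)$ of $X$. Over $U_\alpha$, each term of a
deformation of $M$ can be identified with the trivial deformation. A
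deformation is then given by differentials $d+\epsilon f_\alpha$ and transition
maps $1+\epsilon g_{\alpha\beta}$, where $f_\alpha\in\sh{H}^1(U_\alpha)$ and
$g_{\alpha\beta}\in\sh{H}^0(U_\alpha\cap U_\beta)$ satisfy
\[
\partial f_\alpha=0,\qquad
f_\beta-f_\alpha=\partial g_{\alpha\beta},\qquad
g_{\alpha\gamma}=g_{\alpha\beta}+g_{\beta\gamma}.
\]
Conversely, such data define a complex, which is a monad because its fibres at
closed points are those of $M$. The equations say that $(f,g)$ is a \v{C}ech
$1$-cocycle of $\sh{H}^{\ge0}$. Changing the identifications by
$1-\epsilon h_\alpha$ adds the coboundary
$(\partial h_\alpha,h_\beta-h_\alpha)$. This proves the first claim.

Since $\sh{H}$ is exact in degree $1$ and $U_\alpha$ is affine, we can arrange
by such a change that all $f_\alpha$ vanish. The $g_{\alpha\beta}$ are then
maps of complexes. They induce endomorphisms $\bar g_{\alpha\beta}$ of
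$\sh{E}$, which represent the image of our cocycle in
$\HH^1(\sh{H})=H^1(\sEnd\sh{E})$. The cohomology of the deformed monad has
transition maps $1+\epsilon\bar g_{\alpha\beta}$, and the second claim follows.
\end{proof}

\section{Deformations of decomposable monads}

Now let $M$ be as in Definition \ref{def:decomposable}, with cohomology
$\sh{E}$. The complex $\sh{H}$ is linearized, so by Lemma \ref{lem:cech} the
space $D(M)$ has an even and an odd part $D(M)_\pm$, mapping to
$H^1_\pm(\sEnd\sh{E})$. We examine the two parts in turn, and then deduce the
theorems.

\subsection{Calculations in the endomorphism complex}

For $p\ne0$, the bundle $\sh{H}^p$ is a sum of line bundles of the form
$\sh{P}_x(p\Theta)$. Its cohomology thus lies in degree $0$ for $p>0$, and in
degree $3$ for $p<0$. The outer terms $\sh{H}^{\pm2}$ are sums of copies of
$\OO(\pm2\Theta)'$, so Lemma \ref{lem:parity}(1) gives
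\begin{equation}\label{eq:outer}
H^*_+(\sh{H}^2)=0,\qquad H^*_-(\sh{H}^{-2})=0 .
\end{equation}

\begin{lemma}\label{lem:odd}
We have $\End(\sh{E})=k$. The map $D(M)\to\Ext^1(\sh{E},\sh{E})$ is injective,
and it is bijective on odd parts.
\end{lemma}

\begin{proof}
The quotient $\sh{Q}=\sh{H}/\sh{H}^{\ge0}$ is the complex
$\sh{H}^{-2}\to\sh{H}^{-1}$. The exact sequences
\[
H^{q+1}(\sh{H}^{-1})\to\HH^q(\sh{Q})\to H^{q+2}(\sh{H}^{-2})
\]
show that $\HH^q(\sh{Q})=0$ for $q\le0$, and that $\HH^1(\sh{Q})$ embeds in
$H^3(\sh{H}^{-2})$. Hence $\End(\sh{E})=\End(M)$, which is $k$ by Lemma
\ref{lem:monad}, and there is an equivariant exact sequence
\[
0\to D(M)\to\Ext^1(\sh{E},\sh{E})\to H^3(\sh{H}^{-2}).
\]
The last term has no odd part, by \eqref{eq:outer}.
\end{proof}

\begin{lemma}\label{lem:even}
The dimension of $D(M)_+$ is $4N-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:outer}, the complex $\sh{H}^{\ge0}$ has the same even
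hypercohomology as its quotient $\sh{H}^0\to\sh{H}^1$. Since $\End(M)=k$ is
even and $H^1(\sh{H}^1)=0$, we obtain an exact sequence
\[
0\to k\to H^0_+(\sh{H}^0)\to H^0_+(\sh{H}^1)\to D(M)_+\to H^1_+(\sh{H}^0)\to0 .
\]

Each of $\sEnd\sh{A}$ and $\sEnd\sh{C}$ consists of $(N-1)^2$ copies of $\OO$.
The diagonal part of $\sEnd\sh{B}$ consists of $2N$ trivial line bundles
exchanged in pairs, that is, of $N$ copies of $\OO\oplus\OO'$. Its off-diagonal
part has no cohomology, as the points $\pm a_i$ are distinct. Therefore
\[
h^0_+(\sh{H}^0)=2(N-1)^2+N,\qquad h^1_+(\sh{H}^0)=3N .
\]
The bundle $\sh{H}^1=\sHom(\sh{A},\sh{B})\oplus\sHom(\sh{B},\sh{C})$ is a sum
of $4N(N-1)$ line bundles with $h^0=1$, again exchanged in pairs. Thus
$h^0_+(\sh{H}^1)=2N(N-1)$, and
\[
\dim D(M)_+=1-\bigl(2(N-1)^2+N\bigr)+2N(N-1)+3N=4N-1.\qedhere
\]
\end{proof}

\subsection{First order deformations}

\begin{theorem}\label{thm:comparison}
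For every decomposable monad $M$, with cohomology $\sh{E}$, taking cohomology
is an isomorphism
\[
D(M)\xrightarrow{\ \sim\ }\Ext^1(\sh{E},\sh{E})
\]
from the first order deformations of $M$ to those of $\sh{E}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:odd}, the map is bijective on odd parts and injective on even
parts. The even part of the source has dimension $4N-1$, by Lemma
\ref{lem:even}. The even part of the target has dimension at most $4N-1$, by
Lemma \ref{lem:monad} and Proposition \ref{prop:bound}.
\end{proof}

\begin{theorem}\label{thm:dimension}
If $\sh{E}$ is the tensor product of any line bundle with the cohomology of a
decomposable monad, and $\Delta=4c_2-c_1^2$, then
\[
\dim\Ext^1(\sh{E},\sh{E})=8N-3=\tfrac13\Delta(\sh{E})\cdot\Theta+5 .
\]
\end{theorem}

\begin{proof}
Neither $\sEnd\sh{E}$ nor $\Delta(\sh{E})$ depends on the line bundle, so we
take it to be trivial. We have just seen that $h^1_+(\sEnd\sh{E})=4N-1$. Since
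$\det\sh{E}\cong\OO'$ and $\End(\sh{E})=k$, Lemma \ref{lem:parity}(2) gives
$h^1_-(\sEnd\sh{E})=4N-2$. The sum is $8N-3$.

By \eqref{eq:serre}, the bundle $\sh{E}(\Theta)$ has $c_1=2\Theta$ and
$c_2=[Y]=N\Theta^2$. As $\Theta^3=6$, we get
$\frac13\Delta(\sh{E})\cdot\Theta=8(N-1)$.
\end{proof}

\begin{remark}
Nothing is lost by our convention $N\ge2$. For $N=1$ the monad reduces to the
split bundle $\sh{B}_1$. Theorem \ref{thm:comparison} is then a tautology, and
the formula in Theorem \ref{thm:dimension} fails, the dimension being at least
$6$.
\end{remark}

\begin{remark}
The fixed point formula is only a convenience, once Lemma \ref{lem:parity}(1)
is granted. The left hand side of \eqref{eq:lefschetz} is additive. It equals
$16(N-1)^2$ for $\sh{H}^0$, zero for $\sh{H}^{\pm1}$, and $-8(N-1)^2$ for each
of $\sh{H}^{\pm2}$. Hence it vanishes for $\sEnd\sh{E}$, which is all that
Lemma \ref{lem:parity}(2) takes from the formula.
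\end{remark}

\end{document}
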